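\documentclass[a4paper,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quantum lattice modified Gel'fand--Dikii systems]
{Quantum lattice modified Gel'fand--Dikii systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{lattice Gel'fand--Dikii hierarchy; multidimensional consistency; reflection equation; quantum Yang--Baxter maps; quantum integrals}
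\subjclass[2020]{37K60, 16T25, 17B37, 39A14, 81R12}

\begin{abstract}
We quantize the non-commutative lattice modified Gel'fand--Dikii system with $d\times d$ matrix fields, for every rank $d$ and every period $K$. Along a shortest path in $\ZZ^N$ we impose commutation relations of reflection equation type, which define a flat deformation of a polynomial ring. We prove that these data determine a solution on the whole box spanned by the path. The same relations then hold on every other shortest path with the same ends, and the fields on each such path generate the same division ring. In particular the system can be solved rationally in all directions, which gives quantum Yang--Baxter maps previously known for $d=1$. For periodic paths we quantize all coefficients of the spectral curve to commuting integrals of motion.
\end{abstract}
\maketitle

\section{Introduction}

The lattice Gel'fand--Dikii (GD) hierarchy \cite{NPCQ} is a family of partial difference systems whose first members discretize the Korteweg--de~Vries and Boussinesq equations. Doliwa \cite{Dol-GD} found a non-commutative version of its modified form by periodic reduction of the lattice Kadomtsev--Petviashvili (KP) hierarchy. He proved that it is three-dimensionally consistent in the sense of \cite{ABS}.

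That theorem concerns fields with no commutation relations, and it propagates them in one direction, away from the common origin of two edges. Finding quantum reductions, that is, commutation relations preserved by the system, is posed as a problem at the end of \cite{Dol-GD} and again in \cite{Dol-YB}. The two limitations are linked. Commutation relations are attached to a lattice path, and moving a path across a cube requires the companion map, which solves the equations along the other diagonal of a square. The companion is rational when certain products of the fields are central \cite{Dol-YB}. For free symbols it has been constructed by means of infinite series \cite{DN}.

Quantum theories with scalar fields are known. Evolutions in two dimensions were studied by Nijhoff and Capel \cite{NC}, Faddeev and Volkov \cite{FV}, and Kashaev and Reshetikhin \cite{KR}. The result closest to ours is due to Inoue, Lam and Pylyavskyy \cite{ILP}. They quantized the scalar companion map (the geometric $R$-matrix) on a quantum torus and derived its Yang--Baxter property from the theory of cluster mutations. For related maps with matrix fields, Poisson structures were found in \cite{Ov,Izo}. The quantum Yang--Baxter maps of \cite{BS} come from the constant universal $R$-matrix rather than from refactorization with a spectral parameter.

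We prove the quantum form of multidimensional consistency for matrix fields of any size $d$, for any period $K$, and for shortest paths of any orientation in $\ZZ^N$ (Theorem~\ref{th:main}). For $d=1$ and monotone paths we recover the setting of \cite{ILP}. For $d>1$ the result is, to our knowledge, new. In that case the entries of the fields do not form a quantum torus, and the centrality assumption of \cite{Dol-YB} fails. The main step is Lemma~\ref{lem:factor}, which recovers the commutation relations of two Lax matrices from those of their product.

Several tools are borrowed. The commutation relations are braided tensor products of reflection equation algebras \cite{Majid}, of the kind used in \cite{AGS}. We use the quantum Cayley--Hamilton theorem of \cite{GPS}. Deducing consistency from uniqueness of a factorization is an argument of \cite{GV}. Our integrals are a graded version of the fused traces of braided Yangians \cite{GS,GSS}.

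Section~\ref{sec:GD} introduces the commutation relations and the division ring they define. In Section~\ref{sec:flips} we move a path across one square, and in Section~\ref{sec:cons} we prove consistency. Section~\ref{sec:per} treats periodic reductions and their integrals.

\section{Lattice modified Gel'fand--Dikii systems with quantum fields}
\label{sec:GD}

\subsection{The system and its linear problem}
A subscript $(i)$ denotes the shift $n\mapsto n+e_i$ in $\ZZ^N$, and $|n|=n_1+\dots+n_N$. The system of \cite{Dol-GD} is
\begin{equation}\label{eq:GD}
(r_{k(j)}^{-1}-r_{k(i)}^{-1})\,r_{k(ij)}=r_{k+1}^{-1}(r_{k+1(i)}-r_{k+1(j)}),
\qquad k\in\ZZ/K\ZZ,\quad i\neq j .
\end{equation}
For us the $r_k$ are invertible $d\times d$ matrices over a division ring. In the edge variables $u_{i,k}=r_k^{-1}r_{k(i)}$ the system reads
\begin{equation}\label{eq:u}
u_{j,k}u_{i,k(j)}=u_{i,k}u_{j,k(i)},\qquad
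u_{i,k(j)}+u_{j,k+1}=u_{j,k(i)}+u_{i,k+1}.
\end{equation}
Conversely, an invertible solution of \eqref{eq:u} on a box determines the $r_k$ from their values at one point.

\begin{Rem}
The non-isospectral system of \cite{Dol-GD} corresponds to the condition $r_{k+K}=r_k\,\mu(k+|n|)$. Choose an invertible $f$ with $f(s+K)=f(s)\mu(s)$. Then $r_kf(k+|n|)^{-1}$ is $K$-periodic in $k$ and satisfies \eqref{eq:GD}. So it is enough to treat \eqref{eq:GD}.
\end{Rem}

Let $W=V_1\oplus\dots\oplus V_K$ with $V_\ell=\CC^d$, and let $E_\ell$ be the projector onto $V_\ell$. We call $\ell$ the level and read it modulo $K$. A matrix on $W$ has \emph{degree} $s$ if its non-zero blocks are in the positions $(\ell,\ell+s)$. To the edge from $n$ to $n+e_i$ we attach the matrix $Z_i(n)$ of degree one with blocks $u_{i,\ell-|n|}(n)$ in the positions $(\ell,\ell+1)$. With $L_X(t)=1-tX$, equations \eqref{eq:u} become
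\begin{equation}\label{eq:Lax}
L_{Z_i}(t)\,L_{Z_{j(i)}}(t)=L_{Z_j}(t)\,L_{Z_{i(j)}}(t).
\end{equation}

Consider a path $\Gamma$ with steps $\eps_1e_{i_1},\dots,\eps_Me_{i_M}$, where $\eps_m=\pm1$. From now on $Z_m$ denotes the matrix on its $m$-th edge, and we put
\[
G_m=Z_m^{\eps_m},\qquad P(t)=L_{Z_1}(t)^{\eps_1}\cdots L_{Z_M}(t)^{\eps_M}.
\]
The \emph{transport} $P(t)$ is a power series in $t$. By \eqref{eq:Lax} it depends only on the ends of the path.

\subsection{Commutation relations}
Let $p$ be an indeterminate, $q=p^K$ and $\kappa=q-q^{-1}$. The root $p$ of $q$ is needed only in Section~\ref{sec:per}. We work over the localization $\Lambda$ of $\CC[p]$ at $p=1$, and call reduction modulo $p-1$ the \emph{classical limit}. Let
\[
\check R=q\sum_a e_{aa}\otimes e_{aa}+\sum_{a\neq b}e_{ab}\otimes e_{ba}+\kappa\sum_{a<b}e_{aa}\otimes e_{bb}
\]
be the standard braiding of $GL_q(d)$ \cite{FRT}. Define $S$ on $W\otimes W$ to be $\check R$ on each $V_\ell\otimes V_\ell$ and the transposition $V_\ell\otimes V_{\ell'}\to V_{\ell'}\otimes V_\ell$ for $\ell\neq\ell'$. This is the braiding of $W$ for $K$ commuting copies of the quantum group. It satisfies the braid relation and exchanges the levels of the two factors. Moreover
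\begin{equation}\label{eq:Hecke}
S-S^{-1}=\kappa\,\Pi_0,\qquad\text{where}\quad \Pi_j=\sum_\ell E_{\ell+j}\otimes E_\ell .
\end{equation}

A matrix $X$ on $W$ is identified with $X\otimes1$, and we write $\ov X=SXS^{-1}$ and $\un X=S^{-1}XS$. On higher tensor powers $S_j$ acts in the factors $j,j+1$, and
\[
X_{\ov1}=X_{\un1}=X,\qquad X_{\ov{j+1}}=S_jX_{\ov j}S_j^{-1},\qquad X_{\un{j+1}}=S_j^{-1}X_{\un j}S_j .
\]
By the braid relations, $S_i$ commutes with $X_{\ov j}$ and $X_{\un j}$ unless $j\in\{i,i+1\}$. These two matrices change the level of the $j$-th factor only.

We call a sequence $(G_1,\dots,G_M)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
[G_m,\,SG_mS]=0,\qquad [G_{m'},\,\ov{G_m}\,]=0\quad\text{for } m<m'.
\end{equation}
The first relation is the reflection equation, and it is equivalent to $[S,G_m\ov{G_m}]=0$. The second is equivalent to $[G_m,\un{G_{m'}}]=0$. In the classical limit \eqref{eq:adm} says that all entries commute.

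\begin{Rem}
Let $d=1$ and $K\geq3$, and let $a_\ell,b_\ell$ be the entries of an admissible pair of degree one. Then the non-trivial relations are
\begin{gather*}
a_{\ell+1}a_\ell=q\,a_\ell a_{\ell+1},\qquad b_{\ell+1}b_\ell=q\,b_\ell b_{\ell+1},\\
b_\ell a_\ell=q^2a_\ell b_\ell,\qquad b_\ell a_{\ell\pm1}=q^{-1}a_{\ell\pm1}b_\ell .
\end{gather*}
After a shift of the index of $b$ these are the relations of \cite{ILP}.
\end{Rem}

Let $C$ act on each $V_\ell$ as $\mathrm{diag}(q^{1-d},q^{3-d},\dots,q^{d-1})$, and let $\langle X\rangle=\mathrm{Tr}(CX)$. On tensor powers we use $C\otimes\dots\otimes C$, and a subscript marks a partial trace. The standard properties of the quantum trace \cite{FRT,GPS}, applied block by block, give
\begin{equation}\label{eq:trace}
\langle\ov X\rangle_2=\langle\un X\rangle_2=\langle X\rangle\,1,\qquad
\langle S^{-1}\rangle_2=q^{-d}\,1,\qquad [S,C\otimes C]=0 .
\end{equation}

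\subsection{The division ring of a path}
Fix the degrees of $G_1,\dots,G_M$. Let $\cA$ be the $\Lambda$-algebra generated by their $MKd^2$ entries, subject to \eqref{eq:adm}. The next proof is a direct form of Majid's transmutation and braided tensor product \cite{Majid}.

\begin{Prop}\label{prop:PBW}
The algebra $\cA$ is a free $\Lambda$-module, and its classical limit is the polynomial ring in the generators.
\end{Prop}
\begin{proof}
In the classical limit $S$ is the transposition. By Nakayama's lemma, every assertion below that some entries span a module can therefore be checked with $S$ replaced by the transposition.

Let first $M=1$. Let $U$ be the span of the entries of $G$, and $\mathcal R\subset U\otimes U$ the span of the relations. Take a matrix $T$ of the same degree as $G$, with free entries. The relation $[S,T_1T_2]=0$ says that the $K$ blocks of $T$ are mutually commuting quantum matrices. The algebra it defines has a basis of ordered monomials \cite{PW}.

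The entries of $T_1\cdots T_a$ and of $G_{\ov1}\cdots G_{\ov a}$, in the positions allowed by the degree, are bases of the $a$-th components of the two free algebras. Identify these bases. We have
\[
[S_j,G_{\ov1}\cdots G_{\ov a}]=G_{\ov1}\cdots G_{\ov{j-1}}\,[S_j,G_{\ov j}G_{\ov{j+1}}]\,G_{\ov{j+2}}\cdots G_{\ov a},
\]
and the middle factor is conjugate to $[S,G\ov G]$ by a braid. So the entries of this matrix span $U^{j-1}\mathcal R\,U^{a-j-1}$. The same holds for $[S_j,T_1\cdots T_a]$ and the relations of $T$. Hence the identification matches the two ideals, which settles the case $M=1$.

For the inductive step let $U,\mathcal R$ refer to $G_1,\dots,G_{M-1}$, and $U',\mathcal R'$ to $H=G_M$. The relations $H\ov{G_m}=\ov{G_m}H$ express $U'U$ through $UU'$. These rewriting rules have no overlaps, so on their own they define an algebra $\mathcal B$ which, as a module, is the tensor product of the free algebras on $U$ and $U'$.

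Let $\rho$ be one of the commutators \eqref{eq:adm} for $G_1,\dots,G_{M-1}$. Then $\rho'=S_1S_2\rho S_2^{-1}S_1^{-1}$ is a polynomial in $S_2^{\pm1}$ and the $\ov{G_m}$, so $H\rho'=\rho'H$ in $\mathcal B$. The entries of the matrices $H\rho'$ span $U'\mathcal R$, whence $U'\mathcal R\subset\mathcal RU'$. Conjugating the relation for $H$ by $S_1^{-1}S_2^{-1}$, we get $\mathcal R'U\subset U\mathcal R'$ in the same way. Thus $\cA$ is, as a graded module, the tensor product of the algebras of $(G_1,\dots,G_{M-1})$ and of $H$.

So $\cA$ is free, with the Hilbert series of the polynomial ring. Its classical limit is commutative, and the claim follows.
\end{proof}

Every non-zero element of $\cA$ is a power of $p-1$ times an element with non-zero classical limit. Hence $\cA$ is a domain with a $(p-1)$-adic valuation. It has polynomial growth, so it is an Ore domain \cite{KL}. Let $\FF$ be its division ring of fractions, and $\cO\subset\FF$ the valuation ring. The residue field of $\cO$ is the field of rational functions of the classical entries. A matrix over $\cO$ is invertible over $\cO$ exactly when its classical limit is invertible. The same factorization of elements gives the following.

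\begin{Cor}\label{cor:emb}
Let $(G_1',\dots,G_M')$ be an admissible sequence over $\cO$ whose entries have algebraically independent classical limits. Then it defines an embedding into $\FF$ of the division ring $\FF'$ associated with its degrees.
\end{Cor}

For a path $\Gamma$ we take $G_m$ of degree $\eps_m$, put $Z_m=G_m^{\eps_m}$, and write $\FF=\FF_\Gamma$.

\begin{Lem}\label{lem:chi}
For each $m$ there is a monic polynomial $\chi_m\in\cO[x^K]$, with coefficients central in $\FF$, such that $\chi_m(Z_m)=0$. Its classical limit is $\det(x-Z_m)^K$. The $\chi_m$ are pairwise coprime, and $\chi_m(Z_{m'})$ is invertible over $\cO$ for $m\neq m'$.
\end{Lem}
\begin{proof}
Write $G=G_m$, and let $Y_\ell$ be the diagonal blocks of $G^K$. Restrict $(SGS)^K=SGS^2G\cdots S^2GS$ to $V_\ell\otimes V_\ell$. Each inner factor $S^2$ meets two different levels, so it acts as the identity. Since $G^K$ commutes with $(SGS)^K$, we obtain $[Y_\ell,\check RY_\ell\check R]=0$.

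By \cite[Propositions 1 and 2]{GPS}, such a matrix is annihilated by a monic polynomial $\chi^{(\ell)}$ of degree $d$. Its coefficients are obtained from the quantum traces of the powers $Y_\ell^j$ by $q$-deformed Newton relations. These relations involve division by $q$-integers only, and they become the usual ones at $q=1$.

The traces in question are $\langle X\rangle$ with $X=E_\ell G^{Kj}$. As $X$ commutes with $SGS$, we have $\un XG=G\ov X$. Any other $G_{m'}$ commutes with $\ov X$ or with $\un X$. Taking partial traces and using \eqref{eq:trace}, we see that $\langle X\rangle$ is central.

The polynomial $\prod_\ell\chi^{(\ell)}(x^K)$ annihilates $G$. It is $\chi_m$ if $\eps_m=1$. If $\eps_m=-1$ we take its monic reciprocal. The last two claims hold because the classical matrices $Z_m$ and $Z_{m'}$ are independent and generic, and so have no common eigenvalue.
\end{proof}

\section{The KP map and its companion}
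\label{sec:flips}

A \emph{flip} exchanges two consecutive steps of a path. We show that each flip $\Gamma\to\Gamma'$ induces an isomorphism $\FF_{\Gamma'}\to\FF_\Gamma$.

It is enough to check \eqref{eq:adm} for the two matrices that change. Indeed, their relations with any other member $J$ of the sequence say that they commute with $\ov J$, or with $\un J$. This property passes to all rational expressions in the two matrices with central coefficients.

\subsection{Steps of opposite signs}

\begin{Lem}\label{lem:Hur}
Let $(G_1,\dots,G_M)$ be admissible and $\Omega=G_1\cdots G_M$. Then every $G_m$, and hence $\Omega$, commutes with $S\Omega S$. If $(G,H)$ is admissible and $G$ is invertible, then $(GHG^{-1},G)$ is admissible.
\end{Lem}
\begin{proof}
The first claim follows from the factorization
\[
S\Omega S=\ov{G_1}\cdots\ov{G_{m-1}}\,(SG_mS)\,\un{G_{m+1}}\cdots\un{G_M}.
\]
Now let $\Omega=GH$ and $H'=\Omega G^{-1}$. The matrix $G$ commutes with $\ov{H'}=(S\Omega S)(SGS)^{-1}$. Equivalently, $H'$ commutes with $\un G$. It therefore commutes with $SH'S=(S\Omega S)\,\un G^{-1}$.
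\end{proof}

Let $Y$ and $X$ be the matrices on consecutive steps of signs $-$ and $+$. Put $\Delta=Y-X$, which is invertible over $\cO$. Equation \eqref{eq:Lax} takes the form $L_Y^{-1}L_X=L_{X'}L_{Y'}^{-1}$, and its solution is the KP map of \cite{Dol-GD},
\begin{equation}\label{eq:KPmap}
X'=\Delta^{-1}X\Delta,\qquad Y'=\Delta^{-1}Y\Delta .
\end{equation}

\begin{Prop}\label{prop:KP}
The pair $(X',Y'^{-1})$ is admissible, and \eqref{eq:KPmap} induces an isomorphism $\FF_{\Gamma'}\to\FF_\Gamma$.
\end{Prop}
\begin{proof}
Let $\Omega=Y^{-1}X$ and $\hat\Omega=S\Omega S$. By Lemma~\ref{lem:Hur} the pair $(Y^{-1}XY,Y^{-1})$ is admissible, and both its members commute with $\hat\Omega$. Since $\Delta=Y(1-\Omega)$, the pair $(X',Y'^{-1})$ is obtained from it by conjugation with $1-\Omega$. The same result is obtained by conjugation with the invertible matrix
\[
F=(1-\Omega)(1-\hat\Omega).
\]

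We claim that $F$ commutes with $S$. The product $\Omega\hat\Omega$ does, because $[\Omega,\hat\Omega]=0$. By \eqref{eq:Hecke},
\[
[S,\Omega+\hat\Omega]=\kappa\,(\Pi_0S\Omega S-S\Omega\Pi_0S),
\]
and this vanishes because $\Omega$ has degree zero. Thus conjugation with $F$ preserves \eqref{eq:adm}.

Finally $\Delta=Y'-X'$, so $X$ and $Y$ are rational in $X'$ and $Y'$. In the classical limit this gives the independence required by Corollary~\ref{cor:emb}. In $\FF$ it shows that the embedding is onto.
\end{proof}

The flip from signs $(+,-)$ to $(-,+)$ is the inverse isomorphism.

\subsection{The exchange relation}
Define
\[
R(t,s)=(t^K-s^K)S+R^0(t,s),\qquad R^0(t,s)=\kappa\sum_{j=0}^{K-1}t^js^{K-j}\,\Pi_j .
\]
A matrix that shifts the levels of both factors by the same amount commutes with $R^0$.

\begin{Lem}\label{lem:exch}
For any matrix $X$ of degree one, with no relations assumed,
\begin{equation}\label{eq:defect}
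R(t,s)L_X(t)L_{\ov X}(s)-L_X(s)L_{\ov X}(t)R(t,s)=ts\,(t^K-s^K)\,[S,X\ov X].
\end{equation}
The transport along a path with admissible data satisfies
\begin{equation}\label{eq:exch}
R(t,s)P(t)\ov P(s)=P(s)\ov P(t)R(t,s).
\end{equation}
\end{Lem}
\begin{proof}
From $X\Pi_j=\Pi_{j-1}X$ and $\ov X\Pi_j=\Pi_{j+1}\ov X$ we get, by telescoping,
\[
R^0(tX+s\ov X)-(sX+t\ov X)R^0=\kappa s\,(t^K-s^K)(X\Pi_0-\Pi_0\ov X).
\]
From $SX=\ov XS$ and \eqref{eq:Hecke} we get
\[
S(tX+s\ov X)-(sX+t\ov X)S=\kappa s\,(\Pi_0\ov X-X\Pi_0).
\]
Hence $R(tX+s\ov X)=(sX+t\ov X)R$. The only term left on the left side of \eqref{eq:defect} is $ts[R,X\ov X]$, which equals the right side.

This proves \eqref{eq:exch} for one positive step. For a negative step with matrix $X$, the reflection equation for $X^{-1}$ is equivalent to $[S,\ov XX]=0$. The same linear identity then gives $L_{\ov X}(t)L_X(s)R=RL_{\ov X}(s)L_X(t)$, which is \eqref{eq:exch} for $L_X^{-1}$. Finally, if $P'$ and $P''$ satisfy \eqref{eq:exch} and $P''(t)$ commutes with $\ov{P'}(s)$, then $P'P''$ satisfies \eqref{eq:exch}.
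\end{proof}

The converse holds when one factor is small compared with the other.

\begin{Lem}\label{lem:factor}
Let $A$ and $B$ be matrices of degree one over $\FF[[\tau]]$, with $A$ invertible and $B\equiv0 \pmod\tau$. If $P=L_AL_B$ satisfies \eqref{eq:exch}, then $(A,B)$ is admissible.
\end{Lem}
\begin{proof}
We have to show that the three matrices
\[
\alpha=[S,A\ov A],\qquad \beta=[S,B\ov B],\qquad \gamma=[B,\ov A]
\]
vanish. Note that
\[
P(t)\ov P(s)=L_A(t)L_{\ov A}(s)L_B(t)L_{\ov B}(s)+ts\,L_A(t)\gamma L_{\ov B}(s).
\]
Insert this in \eqref{eq:exch}, use \eqref{eq:defect} for $A$ and for $B$, and divide by $ts$. The result is
\[
(t^K-s^K)\bigl(\alpha L_B(t)L_{\ov B}(s)+L_A(s)L_{\ov A}(t)\beta\bigr)
+RL_A(t)\gamma L_{\ov B}(s)-L_A(s)\gamma L_{\ov B}(t)R=0 .
\]
Both $\gamma$ and $A\gamma\ov B$ commute with $R^0$. So the part of total degree $K+2$, the coefficient of $t^{K+1}s^0$, and the part of total degree $K$ give, respectively,
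\begin{align}
A\ov A\beta&=-\alpha B\ov B-[S,A\gamma\ov B],\label{eq:d1}\\
SA\gamma&=-\alpha B-\ov A\beta+\gamma\ov BS,\label{eq:d2}\\
\alpha&=-\beta-[S,\gamma].\label{eq:d3}
\end{align}
Suppose that $\tau^k$ divides $\alpha$ and $\gamma$. Then $\tau^{k+1}$ divides $\beta$ by \eqref{eq:d1}, next $\gamma$ by \eqref{eq:d2}, and next $\alpha$ by \eqref{eq:d3}. By induction on $k$ all three vanish.
\end{proof}

\subsection{Steps of equal signs}
Let $A$ and $B$ be the matrices on two consecutive positive steps. Let $\chi_A=\sum_kc_kx^k$ be the polynomial of Lemma~\ref{lem:chi} for $A$. Put
\begin{equation}\label{eq:comp}
\Xi=\chi_A(B)^{-1}\sum_kc_k\sum_{i+j=k-1}B^iA^j,\qquad
A'=A+\Xi^{-1},\qquad B'=B-\Xi^{-1}.
\end{equation}

\begin{Prop}\label{prop:comp}
The matrix $\Xi$ is invertible over $\cO$, and
\[
L_AL_B=L_{A'}L_{B'},\qquad A'=\Xi^{-1}B\,\Xi,\qquad B'=\Xi A\,\Xi^{-1}.
\]
The pair $(A',B')$ is admissible, and \eqref{eq:comp} induces an isomorphism $\FF_{\Gamma'}\to\FF_\Gamma$. The same holds for two negative steps, carrying $B$ and then $A$, with the pair $(B'^{-1},A'^{-1})$ in place of $(A',B')$.
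\end{Prop}
\begin{proof}
The matrix $\Xi$ has degree $-1$. Since $\chi_A(A)=0$, it solves the Sylvester equation
\begin{equation}\label{eq:Syl}
B\,\Xi-\Xi A=1 .
\end{equation}
It is the only solution, because \eqref{eq:Syl} implies $B^k\Xi-\Xi A^k=\sum_{i+j=k-1}B^iA^j$.

The relations \eqref{eq:adm} are homogeneous in each matrix. So the substitution $A\mapsto\tau A$, with the other matrices fixed, defines an embedding $\FF\to\FF((\tau))$. The image of $\Xi$ satisfies $\Xi=B^{-1}+\tau B^{-1}\Xi A$, and hence equals $B^{-1}+O(\tau)$. Thus $\Xi$ is invertible. The same argument in the classical limit shows that it is invertible over $\cO$. The three displayed identities now follow directly from \eqref{eq:Syl}.

Under the embedding, $A'=B+O(\tau)$ and $B'=O(\tau)$. The product $L_{A'}L_{B'}=L_AL_B$ satisfies \eqref{eq:exch} by Lemma~\ref{lem:exch}. By Lemma~\ref{lem:factor} the pair $(A',B')$ is admissible.

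Next, $-\Xi$ solves $B'\,\Xi'-\Xi'A'=1$. This equation also has only one solution, since $\chi_B(A')=0$ and $\chi_B(B')$ is similar to the invertible matrix $\chi_B(A)$. In the classical limit it follows that the map is a birational involution, so Corollary~\ref{cor:emb} gives an embedding $\FF_{\Gamma'}\to\FF_\Gamma$. The construction \eqref{eq:comp}, carried out in $\FF_{\Gamma'}$, produces a solution $\Xi'$, whose image must be $-\Xi$. Hence the entries of $A$ and $B$ lie in the image, and the embedding is onto.

For negative steps the transport is $(L_AL_B)^{-1}$. Admissibility of $(B^{-1},A^{-1})$ is the same as admissibility of $(A,B)$ with $S$ replaced by $S^{-1}$. Lemmas~\ref{lem:exch} and~\ref{lem:factor} use only \eqref{eq:Hecke} and the fact that $S$ exchanges levels. They remain true for $(S^{-1},-\kappa)$ in place of $(S,\kappa)$, so the proof applies unchanged.
\end{proof}

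\section{Multidimensional consistency of the quantum system}
\label{sec:cons}

\begin{Lem}\label{lem:uniq}
Let $X_m$ and $X_m'$, $m=1,\dots,M$, be invertible matrices over $\FF$. Suppose that both are annihilated by a monic polynomial $\chi_m$ with central coefficients, and that the $\chi_m$ are pairwise coprime. If $\prod_mL_{X_m}^{\eps_m}=\prod_mL_{X_m'}^{\eps_m}$, then $X_m=X_m'$ for all $m$.
\end{Lem}
\begin{proof}
Let $\chi_m^*(t)=t^{\deg\chi_m}\chi_m(1/t)$. Both $\chi_m^*L_{X_m}^{-1}$ and $\chi_m^*L_{X'_m}^{-1}$ are polynomial in $t$. Consider
\[
\Phi(t)=L_{X_1'}^{-\eps_1}L_{X_1}^{\eps_1}
=\Bigl(\prod_{m>1}L_{X_m'}^{\eps_m}\Bigr)\Bigl(\prod_{m>1}L_{X_m}^{\eps_m}\Bigr)^{-1}.
\]
It becomes polynomial after multiplication by $\chi_1^*$, and also after multiplication by $\chi_2^*\cdots\chi_M^*$. These two are coprime, so $\Phi$ is a polynomial. Now $L_{X_1'}\Phi=L_{X_1}$ or $\Phi L_{X_1}=L_{X_1'}$, according to the sign $\eps_1$. Comparing degrees gives $\Phi=\Phi(0)=1$. Thus $X_1=X_1'$, and we continue by induction.
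\end{proof}

\begin{Th}\label{th:main}
Let $d,K\geq1$ and $N\geq2$. Let $\Gamma$ be a shortest path from $0$ to a point $\omega\in\ZZ^N$, carrying the generators of $\FF_\Gamma$.
\begin{enumerate}
\item These data extend to a solution of the lattice modified GD system \eqref{eq:u} on the box with opposite corners $0$ and $\omega$, with values in invertible $d\times d$ matrices over $\FF_\Gamma$.
\item In this solution, opposite edges of every square carry similar matrices $Z$. It is the only extension with that property.
\item On every shortest path $\Gamma'$ from $0$ to $\omega$ the solution satisfies the commutation relations \eqref{eq:adm}, and its values on $\Gamma'$ define an isomorphism $\FF_{\Gamma'}\to\FF_\Gamma$.
\end{enumerate}
\end{Th}
\begin{proof}
Give an edge of the box the label $m$ if it has the same direction $i$ and the same coordinate $n_i$ as the $m$-th edge of $\Gamma$. Every shortest path $\Gamma'$ uses each label once, and it can be reached from $\Gamma$ by flips.

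Choose such a sequence of flips and apply Propositions~\ref{prop:KP} and~\ref{prop:comp} in turn. This gives admissible data on $\Gamma'$ and an isomorphism $\FF_{\Gamma'}\to\FF_\Gamma$. The transport is still $P(t)$. The matrix with label $m$ is similar to $Z_m$, so it is annihilated by $\chi_m$. By Lemmas~\ref{lem:chi} and~\ref{lem:uniq}, the data on $\Gamma'$ do not depend on the chosen flips.

Every edge of the box lies on a shortest path from $0$ to $\omega$. Two such paths through the same edge are connected by flips of the steps before that edge and of the steps after it. These flips do not change its matrix, so each edge receives a single value. Every square is crossed by some flip, so \eqref{eq:Lax} holds on it. This proves (1), (3) and the first part of (2).

Any other extension with the property in (2) has transport $P(t)$ along each $\Gamma'$, and its matrices with label $m$ are annihilated by $\chi_m$. By Lemma~\ref{lem:uniq} it coincides with ours.
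\end{proof}

Take $N=M$ and $\omega=(1,\dots,1)$. All shortest paths then have the same division ring $\FF$, and flips are its automorphisms.

\begin{Cor}\label{cor:YB}
For every $d$ and $K$, the companion maps \eqref{eq:comp}, applied to the pairs $(Z_m,Z_{m+1})$, satisfy the Coxeter relations. They generate an action of the symmetric group $\mathcal S_M$ on $\FF$ that fixes $P(t)$. Equivalently, $(A,B)\mapsto(B',A')$ is a reversible Yang--Baxter map.
\end{Cor}

\section{Periodic reductions and their integrals}
\label{sec:per}

\subsection{Periodic paths}
Append to the data on $\Gamma$ one more matrix $G_{M+1}$, of degree zero. From now on $\FF$ is the division ring of the admissible sequence $(G_1,\dots,G_{M+1})$. Put
\[
h=(G_1\cdots G_{M+1})^{-1},\qquad \cT(t)=P(t)\,h .
\]
We continue the path periodically and set $Z_{m+M}=hZ_mh^{-1}$. The matrix $h$ has degree $-|\omega|$, so this says that the fields $u_{i,k}$ are $\omega$-periodic up to a gauge transformation.

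The periodic path is moved through the lattice by two kinds of operations. A flip among the first $M$ steps preserves $G_1\cdots G_M$ and $P(t)$, and hence $\cT(t)$. The \emph{shift} replaces $(G_1,\dots,G_M)$ by $(G_2,\dots,G_M,hG_1h^{-1})$ and keeps $h$.

The shift is also an isomorphism of division rings. Indeed, the move $(G,H)\mapsto(GHG^{-1},G)$ is one, by Lemma~\ref{lem:Hur} and Corollary~\ref{cor:emb}. Apply it at the places $M,M,M-1,\dots,1$, in this order. The first $M$ matrices become $(h^{-1}G_Mh,G_1,\dots,G_{M-1})$ and $h$ is unchanged, which is the inverse of the shift.

By Lemma~\ref{lem:Hur}, the matrix $S^{-1}hS^{-1}$ commutes with $h$ and with all $G_m$. Therefore
\[
\cT(t)\un\cT(s)=P(t)\ov P(s)\,hS^{-1}hS ,
\]
and the last factor commutes with $S$ and with $R^0$. Now \eqref{eq:exch} gives
\begin{equation}\label{eq:exchT}
R(t,s)\cT(t)\un\cT(s)=\cT(s)\un\cT(t)R(t,s).
\end{equation}

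\subsection{Commuting integrals}
The matrix $\hat S=S+\kappa\sum_{\ell<\ell'}E_\ell\otimes E_{\ell'}$ is the standard braiding of $GL_q(Kd)$. With $D(t)=\sum_{\ell=1}^Kt^\ell E_\ell$, a comparison of blocks gives
\[
R(t,s)=(D(s)\otimes D(t))^{-1}\,(t^K\hat S-s^K\hat S^{-1})\,(D(t)\otimes D(s)).
\]
So $R$ is a gauge transform of Jimbo's matrix \cite{Jimbo} and satisfies the Yang--Baxter equation.

Put $t_j=p^{2-2j}t$. The common kernel $U_a\subset W^{\otimes a}$ of the matrices $R_j(t_j,t_{j+1})$ is a gauge transform of the $q$-exterior power of $W$. It does not depend on $t$. Let $\mathsf A_a$ be the corresponding transform of the Hecke antisymmetrizer, an idempotent with image $U_a$. For a matrix series $X(t)$ write $X_{[a]}(t)=X_{\un1}(t_1)\cdots X_{\un a}(t_a)$, and define
\[
I_a(t)=\langle\cT_{[a]}(t)\,\mathsf A_a\rangle,\qquad a=1,\dots,Kd .
\]

\begin{Th}\label{th:int}
The coefficients of all the series $I_a(t)$ commute with each other. They are invariant under flips and under the shift. In the classical limit $\det(1-z\cT(t))=1+\sum_a(-z)^aI_a(t)$.
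\end{Th}
\begin{proof}
The classical limit and the invariance under flips are immediate.

We first fix notation for braids. Let
\[
\sigma_{a,b}=(S_b\cdots S_{a+b-1})\cdots(S_2\cdots S_{a+1})(S_1\cdots S_a)
\]
be the braiding of $W^{\otimes a}$ with $W^{\otimes b}$. Let $J_1=1$ and $J_{j+1}=S_jJ_jS_j$. The full twist $\theta_a=J_1\cdots J_a$ satisfies $\theta_{a+b}=\sigma_{b,a}\sigma_{a,b}(\theta_a\otimes\theta_b)$.

Call a numerical matrix \emph{natural} if it is a polynomial in the $S_j^{\pm1}$ and the level projectors. The matrices $R_j$ and $\mathsf A_a$ are natural. Natural matrices on $W^{\otimes a}$ commute with $C^{\otimes a}$ and with $\theta_a$, and they pass through the braidings $\sigma$. Iterating \eqref{eq:trace}, we obtain for any matrix $X$ on $W^{\otimes b}$
\begin{equation}\label{eq:cable}
\langle\sigma_{a,b}^{-1}(X\otimes1)\sigma_{a,b}\rangle_2=\langle X\rangle\,1,\qquad
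\langle\sigma_{a,a}^{-1}\rangle_2=q^{-ad}\,\theta_a^{-1},
\end{equation}
where the trace is now taken over the second block of factors.

\emph{Commutativity.} By \eqref{eq:exchT}, passing $R_j$ through a product $\cT_{\un1}(x_1)\cT_{\un2}(x_2)\cdots$ exchanges $x_j$ and $x_{j+1}$. In particular $\cT_{[a]}(t)$ preserves $U_a$. The matrix
\[
\cT_{a,b}(t,s)=(\cT_{[a]}(t)\otimes1)\;\sigma_{a,b}^{-1}(\cT_{[b]}(s)\otimes1)\sigma_{a,b}
\]
is such a product, with $a+b$ factors. By \eqref{eq:cable}, its quantum trace on $U_a\otimes U_b$ is $I_a(t)I_b(s)$.

Let $\mathbf R$ be the product of $R$-matrices along the braid $\sigma_{a,b}$. It is natural, and it is invertible for independent $t$ and $s$. It satisfies $\mathbf R\,\cT_{a,b}(t,s)=\cT_{b,a}(s,t)\,\mathbf R$. By the Yang--Baxter equation it maps $U_a\otimes U_b$ onto $U_b\otimes U_a$. Hence $I_a(t)I_b(s)=I_b(s)I_a(t)$.

\emph{Invariance under the shift.} Write $\cT=LQ$ with $L=L_{Z_1}^{\eps_1}$. The shift replaces $\cT$ by $QL$. The series $Q$ satisfies \eqref{eq:exchT} for the same reason as $\cT$.

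By \eqref{eq:adm} and Lemma~\ref{lem:Hur}, $L(t)$ commutes with $S^{-1}Q(s)S^{-1}$. So the matrix $\hat Q_j=Q_{\un j}J_j^{-1}$ commutes with $L$ for $j\geq2$, and with natural matrices on the first $j-1$ factors. Put
\[
\mathbf L=L_{\ov1}(t_1)\cdots L_{\ov a}(t_a),\qquad
\mathbf Q=\hat Q_1(t_1)\cdots\hat Q_a(t_a)=Q_{[a]}\theta_a^{-1}.
\]
Both matrices preserve $U_a$, by \eqref{eq:exch} and \eqref{eq:exchT}. The formula for $\theta_{a+b}$ gives, for arbitrary values of the arguments,
\begin{equation}\label{eq:Qhat}
\hat Q_{b+1}\cdots\hat Q_{b+a}=\sigma_{b,a}^{-1}\,(\hat Q_1\cdots\hat Q_a\otimes1)\,\sigma_{a,b}^{-1}.
\end{equation}
The case $b=1$ shows that $\hat Q_1\cdots\hat Q_{j-1}L_{\un j}=L_{\ov j}\hat Q_1\cdots\hat Q_{j-1}$. We also have $(LQ)_{\un j}=L_{\un j}\hat Q_jJ_j$ and $(QL)_{\un j}=\hat Q_jL_{\ov j}J_j$. Induction on $a$ now gives
\[
(LQ)_{[a]}=\mathbf L\mathbf Q\,\theta_a,\qquad (QL)_{[a]}=\mathbf Q\mathbf L\,\theta_a .
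\]

Let $X=\mathbf L\mathsf A_a\theta_a$, $Y=\mathbf Q\mathsf A_a\theta_a$ and $\sigma=\sigma_{a,a}$, and identify $X,Y$ with $X\otimes1$, $Y\otimes1$. By \eqref{eq:Qhat} with $b=a$, the matrix $X$ commutes with $\sigma^{-1}Y\sigma^{-1}$. Thus
\[
X\sigma^{-1}Y=\sigma^{-1}(Y\sigma^{-1}X)\sigma .
\]
Take the quantum trace over all $2a$ factors. By \eqref{eq:cable} we get $\langle X\theta_a^{-1}Y\rangle=\langle Y\theta_a^{-1}X\rangle$. Since $\mathbf L$ and $\mathbf Q$ preserve $U_a$, this is
\[
\langle(LQ)_{[a]}\mathsf A_a\rangle=\langle(QL)_{[a]}\mathsf A_a\rangle. \qedhere
\]
\end{proof}

\section{Conclusions}

The lattice modified GD system has a quantum reduction in every rank and for every period, and this reduction is multidimensionally consistent. The commutation relations also supply the central polynomials that make the companion map rational, so no centrality assumption on the fields is needed.

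We have worked with an indeterminate $q$. Roots of unity and realizations by operators in a Hilbert space are not treated. We have also not determined how many of the integrals of Theorem~\ref{th:int} are independent. A natural next problem is to find the similarity reductions of these systems, which should be quantum matrix analogues of the $q$-Painlev\'e equations.

\begin{thebibliography}{99}

\bibitem{ABS} V. E. Adler, A. I. Bobenko, Yu. B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Commun. Math. Phys. \textbf{233} (2003), 513--543.

\bibitem{AGS} A. Yu. Alekseev, H. Grosse, V. Schomerus, \emph{Combinatorial quantization of the Hamiltonian Chern--Simons theory I}, Commun. Math. Phys. \textbf{172} (1995), 317--358.

\bibitem{BS} V. V. Bazhanov, S. M. Sergeev, \emph{Yang--Baxter maps, discrete integrable equations and quantum groups}, arXiv:1501.06984.

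\bibitem{Dol-GD} A. Doliwa, \emph{Non-commutative lattice modified Gel'fand--Dikii systems}, J. Phys. A \textbf{46} (2013), 205202; arXiv:1302.5594.

\bibitem{Dol-YB} A. Doliwa, \emph{Non-commutative rational Yang--Baxter maps}, Lett. Math. Phys. \textbf{104} (2014), 299--309; arXiv:1308.2824.

\bibitem{DN} A. Doliwa, M. Noumi, \emph{The Coxeter relations and KP map for non-commuting symbols}, Lett. Math. Phys. \textbf{110} (2020), 2743--2762.

\bibitem{FRT} L. D. Faddeev, N. Yu. Reshetikhin, L. A. Takhtajan, \emph{Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

\bibitem{FV} L. D. Faddeev, A. Yu. Volkov, \emph{Hirota equation as an example of an integrable symplectic map}, Lett. Math. Phys. \textbf{32} (1994), 125--135.

\bibitem{GV} V. M. Goncharenko, A. P. Veselov, \emph{Yang--Baxter maps and matrix solitons}, arXiv:math-ph/0303032.

\bibitem{GPS} D. I. Gurevich, P. N. Pyatov, P. A. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. \textbf{41} (1997), 255--264; arXiv:q-alg/9605048.

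\bibitem{GS} D. Gurevich, P. Saponov, \emph{Braided Yangians}, arXiv:1612.05929.

\bibitem{GSS} D. Gurevich, P. Saponov, A. Slinkin, \emph{Bethe subalgebras in braided Yangians and Gaudin-type models}, arXiv:1810.03126.

\bibitem{ILP} R. Inoue, T. Lam, P. Pylyavskyy, \emph{On the cluster nature and quantization of geometric $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{55} (2019), 25--78; arXiv:1607.00722.

\bibitem{Izo} A. Izosimov, \emph{Pentagram maps and refactorization in Poisson--Lie groups}, Adv. Math. \textbf{404} (2022), 108476.

\bibitem{Jimbo} M. Jimbo, \emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem{KR} R. M. Kashaev, N. Reshetikhin, \emph{Affine Toda field theory as a 3-dimensional integrable system}, arXiv:hep-th/9507065.

\bibitem{KL} G. R. Krause, T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

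\bibitem{Majid} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem{NC} F. W. Nijhoff, H. W. Capel, \emph{Integrability and fusion algebra for quantum mappings}, arXiv:hep-th/9301007.

\bibitem{NPCQ} F. W. Nijhoff, V. G. Papageorgiou, H. W. Capel, G. R. W. Quispel, \emph{The lattice Gel'fand--Dikii hierarchy}, Inverse Problems \textbf{8} (1992), 597--621.

\bibitem{Ov} N. Ovenhouse, \emph{Non-commutative integrability of the Grassmann pentagram map}, Adv. Math. \textbf{373} (2020), 107309.

\bibitem{PW} B. Parshall, J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~439.

\end{thebibliography}

\end{document}
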